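\documentclass{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\z}{\overline{z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[A short proof of Burcea's normal form]{A short proof of Burcea's normal form for a real $2$-codimensional submanifold in $\C^{N+1}$ near a CR singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
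We give a short and self-contained proof of Burcea's formal normal form for the real submanifolds $w=|z|^2+\OO(3)$ of $\C^{N+1}$ with nondegenerate leading pure term. A symmetric form of Huang-Yin's weights reduces the problem to one square linear system in each weight, and a single substitution shows that this system is invertible. For $N=1$ this gives a short proof of Huang-Yin's formal normal form.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

A real submanifold of a complex space has a CR singularity at a point near which the dimension of its complex tangent space is not constant. Bishop~\cite{B} showed that a surface in $\C^2$ takes the form $w=z\z+\lambda(z^2+\z^2)+\OO(3)$ near a generic point of this kind. The normal form for non-exceptional $\lambda$ is due to Moser-Webster~\cite{MW}. For $\lambda=0$, Moser~\cite{Mos} reduced the equation formally to
\[
w=z\z+2\RE\sum_{j\geq s}a_jz^j ,
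\]
but an infinite dimensional group still acts on the equations of this type. Huang-Yin~\cite{HY2} removed this freedom when $a_s\neq0$, by arranging that $a_s=1$ and that $a_j=0$ for all $j>s$ congruent to $0$ or $1$ modulo $s$. Burcea~\cite{Bu} extended their normal form to $\C^{N+1}$. The purpose of this paper is to prove his theorem in a simpler way.

Let $(z,w)=(z_1,\dots,z_N,w)$ be the coordinates of $\C^{N+1}$. We write $x\cdot y=\sum x_ky_k$, $\langle x,y\rangle=x\cdot\overline y$ and $q=\langle z,z\rangle$. For a series in $(z,w)$, the symbol $\OO(k)$ is understood with $w$ counted as a term of order two. We consider a formal submanifold
\begin{equation}\label{M}
M:\quad w=\Phi(z,\z)=q+\sum_{m+n\geq3}\varphi_{m,n}(z,\z),
\end{equation}
where $\varphi_{m,n}$ is bihomogeneous of bidegree $(m,n)$. We assume that $\Phi(0,\z)\not\equiv0$, so that
\begin{equation}\label{Delta}
\Phi(0,\z)=\overline{\Delta(z)}+\OO(s+1)
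\end{equation}
for a homogeneous polynomial $\Delta\neq0$ of degree $s\geq3$. We put $\Delta_k=\partial\Delta/\partial z_k$ and $\nabla\Delta=(\Delta_1,\dots,\Delta_N)$. The next two definitions are those of \cite{Bu}.

\begin{Def}
The Fischer operator of a polynomial $V=\sum b_Ix^I$ is $V^\star=\sum\overline{b_I}\,\partial_x^I$. In particular, for $x=(z,\z)$, the operator $q^\star$ is the trace operator $\tr=\sum_k\partial^2/\partial z_k\partial\z_k$.
\end{Def}

\begin{Def}
We call $\Delta$ nondegenerate if $C=0$ is the only complex $N\times N$ matrix with $\nabla\Delta(z)\cdot Cz\equiv0$.
\end{Def}

\begin{Thm}[Burcea \cite{Bu}]\label{main}
Let $M$ be given by \eqref{M} and \eqref{Delta}, with $\Delta$ nondegenerate. There is exactly one formal map
\begin{equation}\label{map}
(z',w')=\bigl(z+f(z,w),\,w+g(z,w)\bigr),\qquad f,g=\OO(2),
\end{equation}
that sends $M$ to a submanifold
\begin{equation}\label{NF}
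w'=\langle z',z'\rangle+\sum_{\substack{m+n\geq3\\ m,n\geq1}}\varphi'_{m,n}(z',\overline{z'})+2\RE\sum_{k\geq s}\varphi'_{k,0}(z')
\end{equation}
satisfying the trace conditions
\begin{equation}\label{trace}
\tr^{m-1}\varphi'_{m,n}=0\quad(1\leq m<n),\qquad \tr^{n}\varphi'_{m,n}=0\quad(m\geq n\geq1),
\end{equation}
and, for all $t\geq1$ and $k=1,\dots,N$, the Fischer conditions
\begin{equation}\label{pure}
(\Delta^t)^\star\varphi'_{ts+1,0}=0,\qquad (\Delta_k\Delta^t)^\star\varphi'_{(t+1)s,0}=0.
\end{equation}
Moreover, $\varphi'_{s,0}=\Delta$.
\end{Thm}

\begin{Rem}
In \cite{Bu}, $\Delta$ is the first nonzero $\varphi_{k,0}$. This has to be read in coordinates where $\varphi_{k,0}=\overline{\varphi_{0,k}}$, such as those of the partial normal form from which the proof in \cite{Bu} starts. Otherwise uniqueness would fail: $w=z\z+z^3$ is equivalent to the quadric $w=z\z$, which is preserved by $(e^{iw}z,w)$. In such coordinates the two definitions of $\Delta$ agree, and Lemma~\ref{axes} shows that \eqref{Delta} is invariant under the maps \eqref{map}. Also, $f$ may contain a term linear in $w$, as it does in \cite[Sections 3 and 5]{Bu}.
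\end{Rem}

We now describe the proof. The arguments of \cite{HY2} and \cite{Bu}, like that of the later paper \cite{Bu2}, proceed degree by degree. A partial normal form is constructed first, and it leaves free parameters. A parameter entering near degree $2t$ is fixed only near degree $ts$, so it has to be followed through all the degrees in between. In \cite{Bu} this takes two long inductions, and uniqueness needs a further argument. We avoid all of this by two observations.

First, we order the terms of bidegree $(m,n)$ by the number
\[
\min\{m+(s-1)n,\ (s-1)m+n\}.
\]
Then $q+\Delta+\overline\Delta$ is the leading part of the equation, and each coefficient of the map is determined at the step where it first appears. Second, the linear system arising at each step is square, so we need only its injectivity. For this we substitute $\z=-\nabla\Delta(z)$, which eliminates all the unknowns except one vector or one matrix.

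The weight $m+(s-1)n$ and the model $w=q+\Delta+\overline\Delta$ come from Huang-Yin~\cite{HY2} and Burcea~\cite{Bu}, and the remainders in \cite{Bu} are already estimated together with their conjugates. A minimum of several gradings is a Newton filtration, in the sense of Arnold~\cite{A} and Kouchnirenko~\cite{K}. The reduction to a linear operator follows Chern-Moser~\cite{CM}. Lemma~\ref{fischer} is Fischer's classical argument (see \cite{Sh}), applied to CR normal forms by Ebenfelt~\cite{E} and Zaitsev~\cite{Z}. Our substitution is the restriction to the critical set of $z\mapsto q+\Delta$. For $N=1$, the corresponding branching locus of the complexified surface occurs in the convergence part of \cite{HY2}. For related results, see the pseudo-normal form in \cite{HY1} and the survey \cite{GS}. The proof below does not rely on any result of these papers.

Section 2 introduces the weights and linearizes the mapping equation. Section 3 solves the linearized equation. Section 4 deduces existence and uniqueness together.

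\section{Preliminaries, notations and the system of weights}

Throughout, $z$ and $\z$ are independent variables. The map \eqref{map} sends $M$ to $w'=\Phi'(z',\overline{z'})$ precisely when
\begin{equation}\label{eq}
\Phi+g(z,\Phi)=\Phi'\bigl(z+f(z,\Phi),\,\overline{z+f(z,\Phi)}\bigr).
\end{equation}

\begin{Lem}\label{fischer}
If a polynomial $P$ lies in the ideal generated by $V_1,\dots,V_r$, and $V_i^\star P=0$ for all $i$, then $P=0$. In particular, if $q^j$ divides $P$ and $\tr^jP=0$, then $P=0$.
\end{Lem}

\begin{proof}
If $P=\sum U_iV_i$, then $P^\star P=\sum U_i^\star V_i^\star P=0$. On the other hand, $(P^\star P)(0)=\sum I!\,|p_I|^2$, where $P=\sum p_Ix^I$.
\end{proof}

\begin{Lem}\label{axes}
Suppose that \eqref{eq} holds with $\Phi'=q+\OO(3)$. Then $g=\OO(3)$ and $\Phi'(0,\z)=\overline{\Delta}+\OO(s+1)$. If, in addition, $\Phi(z,0)$ and $\Phi'(z,0)$ are both $\Delta+\OO(s+1)$, then $g(z,0)=\OO(s+1)$.
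\end{Lem}

\begin{proof}
The quadratic terms of \eqref{eq} give $g=\OO(3)$. Put $z=0$ in \eqref{eq}. The left side becomes $\overline\Delta+\OO(s+1)$, and the right side becomes
\[
\Phi'\bigl(\OO(s),\z+\OO(2)\bigr)=\Phi'\bigl(0,\z+\OO(2)\bigr)+\OO(s+1).
\]
This proves the second claim. For the last one, put $\z=0$. The left side becomes $\Delta+g(z,0)+\OO(s+1)$, and the right side becomes $\Phi'(z+\OO(2),\OO(s))=\Delta+\OO(s+1)$.
\end{proof}

The change $w\mapsto w-\Phi(z,0)+\Delta(z)$ alters only the holomorphic terms of $\Phi$, and composition with it permutes the maps \eqref{map}. We may therefore assume from now on that $\Phi(z,0)=\Delta(z)$. We put
\[
Q=q+\Delta+\overline\Delta .
\]

\medskip
\noindent\textbf{The system of weights.}
For a monomial of bidegree $(m,n)$ let
\[
\wt_+=m+(s-1)n,\qquad \wt_-=(s-1)m+n .
\]
Conjugation interchanges these two gradings. The \emph{weight} of the monomial is the smaller of the two numbers, and it equals $\wt_+$ exactly when $m\geq n$. A series has weight $\geq d$ if all its monomials do. We denote by $\cP_d$ the span of the monomials of weight $d$, and by $[E]_d$ the component of a series $E$ in $\cP_d$. All the terms of $Q$ have weight $s$. The mixed terms of degree at least $3$ have larger weight, so
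\begin{equation}\label{lead}
\Phi-Q\ \text{ has weight}>s .
\end{equation}

A monomial $z^Iw^l$ in $g$ is given the weight of $z^Iq^l$, and a monomial $z^Iw^l$ in the $k$-th component of $f$ is given the weight of $\z_kz^Iq^l$. Explicitly, $z^Iw^l$ has weight
\begin{equation}\label{weights}
|I|+ls\ \text{ in }g,\qquad |I|+ls+s-1\ \text{ in $f$ if }I\neq0,\qquad ls+1\ \text{ in $f$ if }I=0 .
\end{equation}
Let $\cX_d$ be the space of the pairs $(f,g)$ all of whose monomials have weight $d$. By \eqref{weights},
\begin{equation}\label{adm}
(f,g)\text{ has weight}>s\iff f=\OO(2),\quad g=\OO(3),\quad g(z,0)=\OO(s+1).
\end{equation}

Let $X=(f,g,\psi)$, where $\psi$ is a series in $(z,\z)$. We define
\begin{align*}
\cE(X)&=\Phi+g(z,\Phi)-(Q+\psi)\bigl(z+f(z,\Phi),\,\overline{z+f(z,\Phi)}\bigr),\\
L(f,g)&=g(z,Q)-2\RE\bigl\{(\z+\nabla\Delta)\cdot f(z,Q)\bigr\}.
\end{align*}
Thus $\cE(X)=0$ is the equation \eqref{eq} for $\Phi'=Q+\psi$. The operator $L$ is linear over $\mathbb R$.

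\begin{Lem}\label{lin}
Let $X$ have weight $>s$, and let $\dot X=(\dot f,\dot g,\dot\psi)$ have weight $\geq d$, where $d>s$. Then $L(\dot f,\dot g)$ has weight $\geq d$, and
\[
\cE(X+\dot X)=\cE(X)+L(\dot f,\dot g)-\dot\psi+(\text{terms of weight}>d).
\]
\end{Lem}

\begin{proof}
Let $v(\cdot)$ denote the order of a series with respect to either $\wt_+$ or $\wt_-$. It is enough to prove the claims with $v$ in place of the weight. We have $v(z_k)+v(\z_k)=s$, $v(Q)=s$ and $v(\Phi-Q)>s$. Put
\[
x=(z,\z),\qquad \xi=\bigl(f(z,\Phi),\overline{f(z,\Phi)}\bigr).
\]
Define $\dot\xi$ in the same way from $\dot f(z,\Phi)$, and $\dot\xi^0$ from $\dot f(z,Q)$. For $1\leq i\leq 2N$ we have
\begin{equation}\label{gain}
v(\dot\xi_i)\geq v(x_i)+d-s,\qquad v(\dot\xi_i-\dot\xi^0_i)>v(x_i)+d-s,\qquad v(\xi_i)>v(x_i).
\end{equation}
Indeed, a monomial $z^Iw^l$ in the $k$-th component of $\dot f$ satisfies $v(\z_kz^Iq^l)\geq d$, that is, $v(z^I)+ls\geq v(z_k)+d-s$. The same holds for $f$ with $d=s+1$. This gives \eqref{gain} for $i\leq N$ and for both choices of $v$, and conjugation gives it for $i>N$.

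The difference $\cE(X+\dot X)-\cE(X)$ equals
\[
\dot g(z,\Phi)-\dot\psi(x+\xi+\dot\xi)-\bigl\{(Q+\psi)(x+\xi+\dot\xi)-(Q+\psi)(x+\xi)\bigr\}.
\]
We compute it modulo terms with $v>d$. The first two summands reduce to $\dot g(z,Q)-\dot\psi(x)$, and $v(\dot g(z,Q))\geq d$. Each term in the braces comes from a monomial of $Q+\psi$ by replacing one factor $x_i$ by $\dot\xi_i$, and possibly further factors by the corresponding components of $\xi$ or $\dot\xi$. By \eqref{gain} such a term has $v\geq d$. It has $v>d$ if the monomial belongs to $\psi$, or if a further factor is replaced. Hence the braces reduce to
\[
\sum_i\frac{\partial Q}{\partial x_i}\,\dot\xi^0_i=2\RE\bigl\{(\z+\nabla\Delta)\cdot\dot f(z,Q)\bigr\},
\]
which has $v\geq d$.
\end{proof}

\section{Proof of Theorem \ref{main}: the linearized equation}

For $d>s$, let $\cN_d$ be the real space of those $E\in\cP_d$ whose bihomogeneous parts $E_{m,n}$ satisfy \eqref{trace}, \eqref{pure} and $E_{d,0}=\overline{E_{0,d}}$.

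\begin{Pro}\label{key}
For $d>s$, every element of $\cP_d$ can be written in exactly one way as $[L(f,g)]_d+\psi$, with $(f,g)\in\cX_d$ and $\psi\in\cN_d$.
\end{Pro}

\begin{proof}
Define $t\geq1$ by $ts<d\leq(t+1)s$. By \eqref{weights}, the elements of $\cX_d$ are the pairs $f=aw^t+\widehat f$, $g=cw^{t+1}+\widehat g$, where
\[
\widehat f=w^tAz+\sum_{l=0}^{t-1}f_l(z)w^l,\qquad \widehat g=\sum_{l=0}^{t}g_l(z)w^l .
\]
Here $f_l$ and $g_l$ are homogeneous, of degrees $d+1-(l+1)s\geq2$ and $d-ls\geq1$ respectively. The vector $a\in\C^N$ is zero unless $d=ts+1$. The $N\times N$ matrix $A$ and the number $c\in\C$ are zero unless $d=(t+1)s$.

\medskip
\noindent\textbf{Step 1. The system is square.}
Put $m_n=d-(s-1)n$. The bidegrees of weight $d$ are $(m_n,n)$ and $(n,m_n)$ for $0\leq n\leq t$, where $m_n>n$, together with $(t+1,t+1)$ if $d=(t+1)s$. So $\cN_d$ is defined by the vanishing of the expressions in the first column below, where $1\leq n\leq t$.
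\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{expression}&\text{bidegree}&\text{unknown}\\ \hline
E_{d,0}-\overline{E_{0,d}}&(d,0)&g_0\\
\tr^nE_{m_n,n}&(d-ns,0)&g_n\\
\tr^{n-1}E_{n,m_n}&(1,d+1-ns)&f_{n-1}\\
(\Delta^t)^\star E_{d,0}&(1,0)&a\quad\text{if }d=ts+1\\
(\Delta_k\Delta^t)^\star E_{d,0},\ 1\leq k\leq N&(1,0)&A\quad\text{if }d=(t+1)s\\
\tr^{t+1}E_{t+1,t+1}&(0,0)&c\quad\text{if }d=(t+1)s
\end{array}
\]
In each row, the expression and the unknown have the same number of coefficients. Hence $\dim_{\mathbb R}\cP_d/\cN_d\leq\dim_{\mathbb R}\cX_d$, and it suffices to show that the map $\cX_d\to\cP_d/\cN_d$ induced by $L$ is injective. We assume that $E=[L(f,g)]_d$ lies in $\cN_d$, and we prove that $(f,g)=0$.

\medskip
\noindent\textbf{Step 2. The two halves of $E$.}
Let $E^+$ and $E^-$ be the sums of the terms of bidegree $(m,n)$ with $m\geq n$ in $E$ and in $\overline E$, respectively. Since $L(f,g)$ has weight $\geq d$, they are the parts with $\wt_+=d$ of $L(f,g)$ and of its conjugate. Put
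\[
u=q+\Delta,\qquad \eta=\z+\nabla\Delta .
\]
With respect to $\wt_+$, the polynomial $\eta$ is homogeneous of degree $s-1$, and the lowest parts of $Q$ and $\overline\eta$ are $u$ and $z$, of degrees $s$ and $1$. The polynomials $\eta\cdot aQ^t$, $\overline\eta\cdot\overline{f_l}\,Q^l$ and $\overline{g_l}\,Q^l$ contain only terms with $\wt_+>d$, because $s\geq3$, $\deg f_l\geq2$ and $\deg g_l\geq1$. Therefore
\begin{equation}\label{halves}
\begin{gathered}
E^+=cu^{t+1}+\widehat g(z,u)-R,\qquad E^-=\overline c\,u^{t+1}-R,\\
R=\eta\cdot\widehat f(z,u)+\langle z,a+Az\rangle\,u^t .
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step 3. The trace conditions.}
Let $E^\pm_n$ be the part of $E^\pm$ of degree $n$ in $\z$. The part of $u^l$ of degree $n$ in $\z$ is $\binom ln q^n\Delta^{l-n}$. So, for $1\leq n\leq t$, \eqref{halves} shows that $q^{n-1}$ divides $E^-_n=\overline{E_{n,m_n}}$. By \eqref{trace} and Lemma~\ref{fischer}, $E^-_n=0$ for these $n$.

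Next,
\[
E^+_{t+1}=q^t\,\z\cdot Bz,\qquad B=cI-A-A^*,
\]
where $A^*$ is the conjugate transpose of $A$. The linear functional $B\mapsto\tr^{t+1}(q^t\,\z\cdot Bz)$ is invariant under unitary conjugation, and it is nonzero at $I$ by Lemma~\ref{fischer}. Hence it is a nonzero multiple of $\Tr B$, and \eqref{trace} gives
\begin{equation}\label{c}
Nc=2\RE\Tr A .
\end{equation}
In particular, $c$ is real and $B$ is Hermitian.

Now $E^+-E^-=\widehat g(z,u)$ has degree at most $t$ in $\z$. Its part of degree $0$ is $E_{d,0}-\overline{E_{0,d}}=0$. For $1\leq n\leq t$, its part of degree $n$ is divisible by $q^n$ and equals $E^+_n$, so it vanishes by \eqref{trace} and Lemma~\ref{fischer}. Thus $\widehat g(z,u)=0$, and hence $\widehat g=0$. With $p(z)=E_{d,0}$, the formula for $E^+$ now reads
\begin{equation}\label{id}
p(z)+q^t\,\z\cdot Bz=cu^{t+1}-\eta\cdot\widehat f(z,u)-\bigl(\langle z,a\rangle+\z\cdot A^*z\bigr)u^t .
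\end{equation}

\medskip
\noindent\textbf{Step 4. The substitution.}
In the polynomial identity \eqref{id} we put $\z=-\nabla\Delta(z)$. Then $\eta=0$, and Euler's identity $\nabla\Delta\cdot z=s\Delta$ gives $q=-s\Delta$ and $u=(1-s)\Delta$. We obtain
\[
p=\Delta^t\,\nabla\Delta\cdot Cz-(1-s)^t\langle z,a\rangle\Delta^t,\qquad
C=(-s)^tB+(1-s)^t\Bigl(A^*-\frac{s-1}{s}\,cI\Bigr).
\]
If $d=ts+1$, then $C=0$ and $p$ is a multiple of $\Delta^t$. If $d=(t+1)s$, then $a=0$ and $p$ lies in the ideal generated by the $\Delta_k\Delta^t$. In these two cases $p=0$, by \eqref{pure} and Lemma~\ref{fischer}. For any other $d$ we have $a=0$ and $C=0$, so again $p=0$. Since $\Delta$ is nondegenerate, it follows in every case that $a=0$ and $C=0$.

As $B$ is Hermitian and $c$ is real, $C=0$ forces $A=A^*$. By \eqref{c}, we then have $\Tr A=Nc/2$ and $\Tr B=0$. So $\Tr C=0$ means that
\[
\Bigl(\frac12-\frac{s-1}{s}\Bigr)Nc=0,
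\]
and $c=0$ because $s\neq2$. Thus $B=-2A$ and
\[
0=C=(-1)^t\bigl((s-1)^t-2s^t\bigr)A,
\]
which gives $A=0$.

What remains of \eqref{id} is $\eta\cdot\sum_l f_l(z)u^l=0$. If $l$ were the largest index with $f_l\neq0$, the part of highest degree in $\z$ of the left side would be $q^l\,\z\cdot f_l(z)\neq0$. Hence all the $f_l$ vanish, and $(f,g)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}: existence and uniqueness of the formal map}

Suppose that a map \eqref{map} sends $M$ to a submanifold $w'=\Phi'$ satisfying \eqref{NF}--\eqref{pure}. The pure terms of $\Phi'$ are conjugate to each other, so Lemma~\ref{axes} gives $\varphi'_{s,0}=\Delta$, $g=\OO(3)$ and $g(z,0)=\OO(s+1)$. By \eqref{adm}, the triple $X=(f,g,\Phi'-Q)$ has weight $>s$. Each normalization condition involves only one weight. Hence
\begin{equation}\label{sum}
X=\sum_{d>s}X_d,\qquad X_d=\bigl(f^{(d)},g^{(d)},\psi^{(d)}\bigr)\in\cX_d\times\cN_d,
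\end{equation}
and $\cE(X)=0$. Conversely, every solution of $\cE(X)=0$ of the form \eqref{sum} gives a map and a normal form as in the theorem. We must show that there is exactly one such solution.

Put $X_{<d}=\sum_{s<j<d}X_j$. By Lemma~\ref{lin}, $\cE(X)-\cE(X_{<d})$ has weight $\geq d$. So $\cE(X)=0$ if and only if $\cE(X_{<d})$ has weight $\geq d$ for every $d>s$. For $d=s+1$ this condition is \eqref{lead}, because $\cE(0)=\Phi-Q$. If it holds for some $d$, then by Lemma~\ref{lin} it holds for $d+1$ if and only if
\[
[\cE(X_{<d})]_d+\bigl[L\bigl(f^{(d)},g^{(d)}\bigr)\bigr]_d-\psi^{(d)}=0 .
\]
By Proposition~\ref{key}, exactly one $X_d\in\cX_d\times\cN_d$ satisfies this equation. Induction on $d$ completes the proof of Theorem~\ref{main}. \qed

\end{document}
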